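# Time delay interferometry of arbitrary generation within three round trips for a LISA-like mission having only one interferometer

Claude

*Autonomous unpublished manuscript*

**Abstract**

When the arms of a space interferometer flex, time delay interferometry (TDI) leaves a residue of laser noise. For 14 observables of a LISA-like mission with one interferometer, Dhurandhar, Ni and Wang found numerically that the path difference stays below 3 ns, and is about 10⁻¹⁴ s in the best case. Tinto and Dhurandhar later constructed observables of every generation $N$, which extend over $2^N$ round trips. In this paper we construct, in closed form, observables of every generation which extend over only three round trips, up to a margin of tens of microseconds at low orders for LISA. Their weights depend on time through the known arm lengths. Their leading gravitational wave response is independent of $N$, and their laser noise obeys an explicit non-asymptotic bound. For constant weights we prove that $N+1$ round trips are necessary and sufficient, and that every generation costs one power of frequency in the response. For the LISA orbits of Dhurandhar, Ni and Wang, the quoted arm length and Doppler velocity alone give equivalent path differences below $1.6\times10^{-15}$ s ($N=4$) and $3.7\times10^{-20}$ s ($N=5$) at all frequencies up to 1 Hz.

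## 1. Introduction

Space detectors of gravitational waves (GWs), such as LISA and ASTROD-GW, compare the phases of laser beams sent between freely falling spacecraft. Their arms are unequal and change with time, so the laser noise has to be removed afterwards by combining delayed copies of the data. First-generation TDI does this for static arms (Tinto and Armstrong, 1999). Second-generation TDI also removes the terms linear in the arm velocities (Shaddock et al., 2003; Cornish and Hellings, 2003). Many of these observables can be pictured as closed light paths (Vallisneri, 2005).

For a mission with two working arms, Dhurandhar et al. (2010) obtained an infinite family of second-generation observables from commutators of the round-trip delay operators $a$ and $b$. Dhurandhar, Ni and Wang (2013, henceforth DNW) evaluated the first 14 of them, which extend over 4 to 12 round trips, on ephemeris-based LISA orbits. All path differences were below 3 ns. The commutator $[ab^2a,ba^2b]$ gave about 10⁻¹⁴ s, because it also cancels the acceleration terms.

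Tinto and Dhurandhar (2023) placed this commutator in a sequence. Their "lifting" procedure raises the generation by one each time the paths are doubled, so generation $N$ takes $2^N$ round trips. To our knowledge this is the best analytic construction available for general $N$. Qian et al. (2023) introduced nested commutators as second-generation solutions, the shortest being $[a,[a,b]]$, with three round trips. Length matters because long observables lose more data at gaps and have more null frequencies (see, e.g., Wang, 2025).

Observables with time-dependent weights have also been obtained numerically. TDI-∞ (Vallisneri et al., 2021) computes the null space of a sampled model of the delays. It is exact within that model, and short null vectors were found in examples. Baghi et al. (2022) learn the weights from the data. These works do not give closed forms for flexing arms, or general bounds on the weights and the GW response.

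In this paper we show that the length of an explicit observable need not grow with its generation. The idea is to treat the defect of the first-generation Michelson observable as a measurement: it gives the change of the laser phase over a few microseconds. Repeating it gives the phase differences on a very fine grid, at almost no cost in time. We then remove the defect of a second Michelson loop by interpolation on this grid.

In section 2, we set up the problem. In section 3, we construct the observables. In section 4, we bound their length and laser noise, and obtain their response. In section 5, we determine what constant coefficients can achieve. In section 6, we evaluate the bounds for LISA. Section 7 contains the discussion and outlook.

## 2. TDI with one interferometer

Let $T_a(t)$ and $T_b(t)$ be the round-trip times along the two arms, for light received at the central spacecraft at time $t$. We assume that they are known and continuously differentiable, with

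$$0<T_a,\,T_b\le T,\qquad |\dot T_a|,\,|\dot T_b|\le\nu\le10^{-3}. \qquad (1)$$

Where stated, we also assume

$$|\ddot T_a|,\,|\ddot T_b|\le\rho . \qquad (2)$$

The emission times $\alpha t=t-T_a(t)$ and $\beta t=t-T_b(t)$ are increasing, invertible functions of $t$. Juxtaposition of such maps denotes composition. The delay operators are $(a\phi)(t)=\phi(\alpha t)$ and $(b\phi)(t)=\phi(\beta t)$, so that $(ab\phi)(t)=\phi(\beta\alpha t)$.

The two links of each arm combine into the round-trip phase data

$$\eta_a=(a-1)C+h_a,\qquad \eta_b=(b-1)C+h_b . \qquad (3)$$

Here $C$ is the phase noise of the central laser, and $h_a$, $h_b$ contain the GW signal and the secondary noises. The *laser part* of a linear combination of the data is its value for $h_a=h_b=0$. Its *response* is its value for $C=0$. Its *span* is the time from the earliest emission to the latest reception that it involves.

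To count orders, put $T_a(t)=\tau_a(\varepsilon t)$ and $T_b(t)=\tau_b(\varepsilon t)$, where $\tau_a,\tau_b$ are smooth, positive and bounded, with bounded derivatives. An observable is of *generation* $N$ if its laser part at fixed $t$ is $O(\varepsilon^N)$ for all such arms and all smooth $C$. Thus generation 2 cancels the terms in $\dot T$, and generation 3 also cancels those in $\ddot T$ and $\dot T^2$. This agrees with the usage of Tinto and Dhurandhar (2023).

The first-generation Michelson observable is

$$X(t)=\eta_a(t)-\eta_a(\beta t)-\eta_b(t)+\eta_b(\alpha t). \qquad (4)$$

With $u=\beta\alpha$ and $v=\alpha\beta$, its laser part is exactly $C(ut)-C(vt)$. The path difference is

$$\delta(t)=ut-vt=[T_b(t)-T_b(\alpha t)]-[T_a(t)-T_a(\beta t)], \qquad (5)$$

and (1) gives $|\delta|\le2\nu T$.

## 3. Construction of the observables

By a *loop* we mean a pair $(G,\xi)$, where $G$ is an increasing map of the time axis onto itself, and $\xi(s)$ is a data combination whose laser part is exactly $C(Gs)-C(s)$. The *reverse* of a loop has the map $G^{-1}$ and the combination $-\xi(G^{-1}s)$, and is again a loop. We use two loops:

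$$G_1=uv^{-1},\qquad \xi_1(s)=X(v^{-1}s), \qquad (6)$$

$$G_2=\alpha G_1\alpha^{-1},\qquad \xi_2(\alpha s)=\xi_1(s)+\eta_a(G_1s)-\eta_a(s). \qquad (7)$$

By (3), the laser part of the right side of (7) is $C(\alpha G_1s)-C(\alpha s)$, as required. Loop 2 is loop 1 carried back through one round trip of the first arm.

Fix the output time $t$, and let $s_0=\alpha vt$. For $i=1,2$, put $\sigma_i=1$ if $G_is_0\ge s_0$, and $\sigma_i=-1$ otherwise. Let $(\hat G_i,\hat\xi_i)$ be loop $i$ if $\sigma_i=1$, and its reverse otherwise. Then the two steps

$$d_i=\hat G_is_0-s_0 \qquad (8)$$

are non-negative. Their sizes are controlled by

$$D=2\nu T(1+\nu),\qquad D_*=\frac{2\rho T^2+4\nu^2T}{(1-\nu)^2},\qquad \kappa=\Big(\frac{1+\nu}{1-\nu}\Big)^3. \qquad (9)$$

**Lemma.** *Each of the four maps $G=G_1^{\pm1},G_2^{\pm1}$ satisfies $|Gs-s|\le D$ and $\kappa^{-1}\le G'\le\kappa$. If (2) holds, then $|\sigma_1d_1-\sigma_2d_2|\le D_*$, and hence $|d_1-d_2|\le D_*$.*

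*Proof.* We have

$$G_1(vt)-vt=\delta(t),\qquad G_1^{-1}(ut)-ut=-\delta(t). \qquad (10)$$

So $G_1^{\pm1}$ moves a point by at most $2\nu T$. Conjugation by $\alpha$ multiplies a displacement by a value of $\alpha'$, which lies in $[1-\nu,1+\nu]$. This gives the bound $D$. Each $G$ is composed of at most three of the maps $\alpha,\beta$ and equally many inverses, so the chain rule gives the bound on $G'$.

Differentiating (5) gives $|\dot\delta|\le2\rho T+2\nu^2$. Since $u',v'\ge(1-\nu)^2$, equation (10) shows that both functions $G_1^{\pm1}s-s$ have the Lipschitz constant

$$\Lambda=(2\rho T+2\nu^2)/(1-\nu)^2 .$$

Define $e(s)=G_1s-s$ where this is non-negative, and $e(s)=s-G_1^{-1}s$ elsewhere. The definition switches only at fixed points of $G_1$, where both expressions vanish. Thus $e$ also has the Lipschitz constant $\Lambda$.

Now $\sigma_1d_1=e(s_0)$, while $\sigma_2d_2$ is $e(\alpha^{-1}s_0)$ times a value of $\alpha'$. As $|\alpha^{-1}s_0-s_0|\le T$ and $|e|\le2\nu T$, the two differ by at most $\Lambda T+2\nu^2T\le D_*$. ∎

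From now on, $i$ labels the loop with the larger step ($i=1$ in a tie), and $j$ labels the other. Suppose first that $d_i>0$. Choose an integer $m\ge1$, and put $m_+=\lceil m/2\rceil$ and $m_-=\lfloor m/2\rfloor$. Loop $i$ generates a grid of $m+1$ points, and loop $j$ gives one further point:

$$s_k=\hat G_i^{\,k}s_0\quad(-m_-\le k\le m_+),\qquad r=\hat G_js_0 . \qquad (11)$$

The $s_k$ increase strictly with $k$, and $s_0\le r\le s_1$. The Lagrange coefficients for interpolation at $r$ are

$$\ell_k=\prod_{k'\ne k}\frac{r-s_{k'}}{s_k-s_{k'}} . \qquad (12)$$

From them we form the $m$ weights

$$w_k=\sum_{k'>k}\ell_{k'}\quad(0\le k<m_+),\qquad w_k=-\sum_{k'\le k}\ell_{k'}\quad(-m_-\le k<0). \qquad (13)$$

Exchanging the sums and using $\sum\ell_k=1$, we obtain, for any function $F$,

$$\sum_kw_k\,[F(s_{k+1})-F(s_k)]=\sum_k\ell_kF(s_k)-F(s_0). \qquad (14)$$

Our observable is

$$Z_m(t)=(-1)^j\sigma_1\sigma_2\Big[\hat\xi_j(s_0)-\sum_kw_k\,\hat\xi_i(s_k)\Big]. \qquad (15)$$

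If $d_1=d_2=0$, both loops are already free of laser noise at $s_0$, and we set $Z_m(t)=\xi_2(s_0)-\xi_1(s_0)$. All the times and weights are determined by $T_a$ and $T_b$.

As an example, take $m=1$, $\sigma_1=\sigma_2=1$ and $i=1$. With $t^*=\beta^{-1}vt$ we have $d_1=\delta(t^*)$, $d_2=\alpha ut-\alpha vt$, and

$$Z_1(t)=X(t)+\eta_a(ut)-\eta_a(vt)-\frac{d_2}{d_1}\,X(t^*). \qquad (16)$$

The laser part is $\tfrac12d_2(d_2-d_1)\ddot C$, with $\ddot C$ evaluated at a point of $[s_0,s_1]$. The observable (16) is close to the solution $[a,[a,b]]$ of Qian et al. (2023), but it is of third generation.

## 4. Laser noise residual and GW response

Let $M_k$ be the maximum of $|C^{(k)}|$ over the span, and let $H$ be a bound on $|\dot h_a|$ and $|\dot h_b|$. Put

$$B_m=\binom{m+1}{m_+},\qquad \mu_1=\frac{\sigma_1d_1}{d_i},\qquad \mu_2=\frac{\sigma_2d_2}{d_i}, \qquad (17)$$

with $\mu_1=\mu_2=1$ if $d_i=0$. Thus $B_1,B_2,B_3=2,3,6$, and $\max(|\mu_1|,|\mu_2|)=1$ at all times.

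**Theorem 1.** *Assume (1) and $m^2\nu\le1/10$, and let $C$ have $m+1$ continuous derivatives. The following hold at every time $t$.*

*(i) $Z_m(t)$ uses at most $6(m+1)$ values of the data. Its span is at most $3T+2mD$, and*

$$W=\sum_k|w_k|\le(m+1)(m+2). \qquad (18)$$

*(ii) Its laser part $R_m$ satisfies*

$$|R_m|\le\frac{D^{m+1}}{4B_m}\,M_{m+1}. \qquad (19)$$

*If (2) holds, then also*

$$|R_m|\le\frac{D_*D^{m}}{B_m}\,M_{m+1}. \qquad (20)$$

*In particular, $Z_m$ is of generation $m+2$.*

*(iii) For $C=0$,*

$$Z_m(t)=\mu_1X(t)-\mu_2X(\alpha t)+O(m^3\nu TH), \qquad (21)$$

*where the implied constant is absolute.*

*Proof.* Suppose first that $d_i>0$. Write $g_k=s_{k+1}-s_k$, so that $g_0=d_i$. By the Lemma and the mean value theorem,

$$0<g_k\le D,\qquad \kappa^{-1}\le g_{k+1}/g_k\le\kappa . \qquad (22)$$

Also $\ln\kappa\le6.01\nu$, which gives $\kappa^{m^2}<2$.

(i) Equation (15) contains $m+1$ loop evaluations, each with at most six data values. Each evaluation joins two of the points (11). By (6) and (7), all the times involved lie between $s_{-m_-}$ and $(\alpha v)^{-1}s_{m_+}$. We have $(\alpha v)^{-1}s_0=t$ and $t-s_0\le3T$, and the slope of $(\alpha v)^{-1}$ is below 2. The span is therefore at most $3T+m_-D+2m_+D\le3T+2mD$.

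Let $g_{\max}$ and $g_{\min}$ be the largest and smallest of the $g_k$. Since $s_0\le r\le s_1$,

$$|r-s_k|\le k\,g_{\max}\quad(k\ge1),\qquad |r-s_k|\le(|k|+1)\,g_{\max}\quad(k\le0). \qquad (23)$$

Moreover $|s_k-s_{k'}|\ge|k-k'|\,g_{\min}$, and $(g_{\max}/g_{\min})^m\le\kappa^{m^2}<2$. Substitution in (12) gives

$$|k|\,|\ell_k|\le\frac{2\,m_+!\,(m_-+1)!}{(m_+-k)!\,(m_-+k)!}.$$

By (13), $W\le\sum|k|\,|\ell_k|$, so the binomial theorem yields $W\le2^{m+1}(m+1)/B_m$. Since $B_m$ is the largest of the $m+2$ binomial coefficients of order $m+1$, it is at least $2^{m+1}/(m+2)$. This proves (18).

(ii) The laser part of $\hat\xi_j(s_0)$ is $C(r)-C(s_0)$, and that of $\hat\xi_i(s_k)$ is $C(s_{k+1})-C(s_k)$. Equation (14) then gives the exact identity

$$\pm R_m=C(r)-\sum_k\ell_k\,C(s_k). \qquad (24)$$

This is the error of Lagrange interpolation, so

$$|R_m|\le\frac{M_{m+1}}{(m+1)!}\prod_k|r-s_k| .$$

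The factors with $k=0,1$ have the product $d_j(d_i-d_j)$. This is at most $D^2/4$. Under (2) it is also at most $DD_*$, by the Lemma. By (23), the other $m-1$ factors have a product of at most $m_+!\,(m_-+1)!\,D^{m-1}$. This proves (19) and (20).

For slowly varying arms, $\nu=O(\varepsilon)$ and $\rho=O(\varepsilon^2)$. Hence $D=O(\varepsilon)$ and $D_*=O(\varepsilon^2)$, and (20) is $O(\varepsilon^{m+2})$.

(iii) Let $C=0$. Equation (4) gives $|X|\le2TH$ and $\dot X=O(H)$. By (6) and (7), the combinations $\xi_1$, $\xi_2$ and their reverses are likewise $O(TH)$, with derivatives $O(H)$.

Interpolation is exact for $F(s)=s$, so (14) gives $\sum w_kg_k=d_j$. Therefore

$$\sum_kw_k\hat\xi_i(s_k)-\frac{d_j}{d_i}\hat\xi_i(s_0)=\sum_kw_k\Big[\hat\xi_i(s_k)-\frac{g_k}{g_0}\hat\xi_i(s_0)\Big]. \qquad (25)$$

By (22), $|s_k-s_0|\le mD$ and $g_k/g_0=1+O(m\nu)$. Each bracket is thus $O(m\nu TH)$, and by (18) the sum is $O(m^3\nu TH)$.

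Reversing a loop changes its sign and moves its argument by at most $D$. So $\hat\xi_1(s_0)=\sigma_1\xi_1(s_0)+O(DH)$, and similarly for loop 2. For either value of $j$, equation (15) becomes

$$Z_m=\mu_1\xi_2(s_0)-\mu_2\xi_1(s_0)+O(m^3\nu TH).$$

Now (7) gives $\xi_2(s_0)=X(t)+O(DH)$, and (6) gives $\xi_1(s_0)=X(t^*)$. Since $\beta t^*=vt$ and $\beta\alpha t=ut$, we have $|t^*-\alpha t|\le|\delta|/(1-\nu)$. Thus $X(t^*)=X(\alpha t)+O(DH)$, which proves (21).

If $d_i=0$, the span is at most $3T$ and $R_m=0$, and the preceding paragraph again gives (21). ∎

The leading term of (21) does not contain $m$. By the Lemma, $|\mu_1-\mu_2|\le D_*/d_i$. So, except near the epochs at which $\delta$ vanishes, the leading response is $\pm(1-a)X$. At those epochs $\mu_1$ and $\mu_2$ remain bounded, and they never vanish together.

The same filter acts on the GW signal and on the secondary noises. Away from its null frequencies, the leading-order sensitivity is therefore that of the Michelson observable. For a differential signal of low angular frequency $\omega$, the correction in (21) has a relative size of order $m^3\nu/(\omega T)$. For LISA, $\nu/(\omega T)$ is about $5\times10^{-6}$ at 0.1 mHz.

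## 5. Comparison with constant-coefficient TDI

The Michelson-type observables of DNW, of Qian et al. and of Tinto and Dhurandhar all have the form

$$Y=p\,\eta_a+q\,\eta_b, \qquad (26)$$

where $p$ and $q$ are non-commutative polynomials in $a^{\pm1},b^{\pm1}$ with constant coefficients. Let $\bar p(z)$ and $\bar q(z)$ be the results of putting $a=b=z$.

For equal static arms with round-trip time $T$, cancellation of the laser noise requires $\bar p=-\bar q$. The response is then $\bar q(z)(h_b-h_a)$, with $z=e^{-i\omega T}$. We consider observables with $\bar q\not\equiv0$, since the others have no response in this limit.

**Theorem 2.** *Let $N\ge1$. If an observable (26) with $\bar q\not\equiv0$ is of generation $N$, then $(z-1)^N$ divides $\bar q$, and its span for equal static arms is at least $(N+1)T$. For every $N$, there is such an observable of generation $N$ with $\bar q=(z-1)^N$ and a span of $N+1$ round trips.*

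*Proof.* Take $T_a=T$ and $T_b(t)=T+\gamma\,\phi(\varepsilon t)$, with $\gamma$ small. Here $\phi$ is smooth, has compact support, and equals $e^s$ near $s=0$. Take $C(t)=t$ and $h_a=h_b=0$. Then $\eta_a=-T$ and $\eta_b=-T-\gamma\phi(\varepsilon t)$, so

$$\frac{\partial Y(0)}{\partial\gamma}\Big|_{\gamma=0}=-\bar q(e^{-\varepsilon T}) \qquad (27)$$

for small $\varepsilon$. The value $Y(0)$ is smooth in $(\varepsilon,\gamma)$, and its first $N$ Taylor coefficients in $\varepsilon$ vanish for every small $\gamma$. The same is then true of (27), so $\bar q$ has a zero of order at least $N$ at $z=1$.

It follows that $\bar q$ contains two powers of $z$ whose exponents differ by at least $N$. Thus $\eta_b$ is used at two times at least $NT$ apart. The earlier value involves light emitted a further time $T$ before, which gives the lower bound.

For the construction, associate with each word $w=c_1c_2\cdots c_k$ in $a,b$ the synthesized beam

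$$\eta_w=\eta_{c_1}+c_1\eta_{c_2}+\dots+c_1\cdots c_{k-1}\eta_{c_k},$$

whose laser part is $(w-1)C$. Put

$$Y_N=\sum_{k=0}^N(-1)^k\binom Nk\,\eta_{a^{N-k}ba^k}. \qquad (28)$$

It spans $N+1$ round trips and has $\bar q=(z-1)^N$. Its laser part is $\Delta_NC$, where $\Delta_0=b$ and $\Delta_{N+1}=[a,\Delta_N]$.

We claim that there is an asymptotic expansion

$$(\Delta_NC)(t)\sim\sum_{n\ge N}\varepsilon^n\sum_kf_{nk}(\varepsilon t)\,C^{(k)}\big(t-\tau(\varepsilon t)\big),\qquad\tau=N\tau_a+\tau_b, \qquad (29)$$

with finite inner sums and smooth $f_{nk}$ independent of $C$. This holds for $N=0$. Multiplying $\Delta_N$ by $a$ on the left replaces $t$ by $t-\tau_a(\varepsilon t)$ in (29). Multiplying on the right replaces $C$ by $C\circ\alpha$. In both cases, Taylor's theorem gives a series of the same form, with $\tau+\tau_a$ in place of $\tau$ and with the leading coefficients $f_{Nk}$ unchanged. These cancel in the commutator, so (29) holds for $N+1$. ∎

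Commutators of the type $\Delta_N$ occur among the second-generation solutions of Qian et al. (2023), and $Y_2$ is their shortest solution. The additions here are the generation $N$ and the optimality.

Equation (27) has a physical meaning. A slow change of arm length, read out with a laser frequency offset, looks like a very slow GW, and a fixed filter cannot reject one without rejecting the other. The observables $Z_m$ avoid this restriction because their weights follow the known arm lengths. Table 1 compares the three constructions.

Table 1. Observables of generation $N\ge3$. The response is relative to $X$, at leading order, for nearly equal arms and up to sign. For $Z_{N-2}$ it applies away from the zeros of $\delta$.

| Observable | Span | Response |
|---|---|---|
| Tinto and Dhurandhar (2023) | $2^NT$ | $\prod_{k=1}^{N-1}(1-z^{2^k})$ |
| $Y_N$, optimal for constant coefficients | $(N+1)T$ | $(1-z)^{N-1}$ |
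| $Z_{N-2}$ | $\le3T+2(N-2)D$ | $1-z$ |

Even for the two-beam observables $\eta_w-\eta_{w'}$ studied by DNW, the length $2^N$ can be reduced by applying known combinatorics. On functions of the slow time $\varepsilon t$, the operators $a-1$ and $b-1$ are $O(\varepsilon)$. Expanding a word in them gives one term for each of its subsequences. Suppose that $w$ and $w'$ contain every word of length at most $N$ equally often as a subsequence. Then $w-w'$, applied to the function $\varepsilon t$, is $O(\varepsilon^{N+1})$, so the path difference is $O(\varepsilon^N)$. If $w\ne w'$, the letter $b$ occupies different positions in the two words, so $\bar q\not\equiv0$.

Such pairs are studied in the theory of sequence reconstruction (Manvel et al., 1991). Known examples are $(ab^3a^2b,\ ba^2b^3a)$ for $N=3$, and $(ab^3aba^2b^3a,\ ba^2b^3ab^2a^2b)$ for $N=4$. The second pair reaches generation 4 within the 12 round trips used by DNW. Dudík and Schulman (2003) proved that such pairs exist for every $N$ with length $\exp O(\log^2N)$.

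## 6. Bounds for the LISA orbits

DNW consider arms of $5\times10^6$ km, and quote Doppler velocities below 15 m/s over 1000 days. These correspond to a round-trip time of 33.4 s and a rate of $1.0\times10^{-7}$. With some margin, we take

$$T=35\ \mathrm s,\qquad\nu=1.1\times10^{-7},\qquad D\approx7.7\times10^{-6}\ \mathrm s .$$

Theorem 1 then applies for all $m\le950$.

To use (20) we need a bound on the acceleration. We assume $|\ddot L|\le10^{-5}$ m/s² for the arm length $L$, which is ten times the estimate of Dhurandhar et al. (2010). We may then take $\rho=7\times10^{-14}$ s⁻¹, which gives $D_*\approx1.73\times10^{-10}$ s.

A small path difference $\Delta t$ lets through a fraction $\omega\Delta t$ of a sinusoidal phase fluctuation. We therefore define the *equivalent path difference* $\Delta t_{\rm eq}$ of $Z_m$ as the fraction that it lets through, divided by $\omega$. For a sinusoid of unit amplitude, $M_{m+1}\le\omega^{m+1}$. Equations (19) and (20) give, respectively,

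$$\Delta t_{\rm eq}\le\frac{D\,(\omega D)^m}{4B_m},\qquad\Delta t_{\rm eq}\le\frac{D_*(\omega D)^m}{B_m}. \qquad (30)$$

Even at 1 Hz, $\omega D$ is below $4.9\times10^{-5}$. Table 2 lists values of (30). They are upper bounds at every epoch of every orbit satisfying the stated inequalities, and involve no simulation.

Table 2. Upper bounds on $\Delta t_{\rm eq}$, in seconds.

| | Generation | From (1) alone, $f\le1$ Hz | With (2), $f\le1$ Hz | With (2), $f\le10$ mHz |
|---|---|---|---|---|
| $Z_1$ | 3 | $4.7\times10^{-11}$ | $4.2\times10^{-15}$ | $4.2\times10^{-17}$ |
| $Z_2$ | 4 | $1.6\times10^{-15}$ | $1.4\times10^{-19}$ | $1.4\times10^{-23}$ |
| $Z_3$ | 5 | $3.7\times10^{-20}$ | $3.3\times10^{-24}$ | $3.3\times10^{-30}$ |

DNW obtain less than $3\times10^{-9}$ s for their whole family, and about $10^{-14}$ s for its best member, which takes eight round trips. The bound for $Z_3$ is more than five orders of magnitude below this best value, with three round trips and without the assumption (2).

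This gain does not come from a smaller normalization. The best observable of DNW has the response $(1-z^2)(1-z^4)X$. Its modulus never exceeds four times that of $(1-z)X$, and it is much smaller at the low-frequency end of the band.

## 7. Discussion and Outlook

For a mission with one interferometer, we have shown that laser noise can be cancelled to any order in the arm motion within essentially three round trips, with a leading GW response that does not change with the order. With constant coefficients the span must grow, and its optimal value is $N+1$ round trips in place of $2^N$. We do not claim that three round trips is the minimum for time-dependent weights.

The bound (19) involves only the lengths and velocities of the arms, so it also applies to strongly flexing interplanetary formations. For $T=2000$ s and $\nu=10^{-4}$, corresponding to 15 km/s, it gives $\Delta t_{\rm eq}<0.3$ ns for $Z_3$ at 1 mHz.

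Like the results of DNW, ours concern only the residual caused by the motion of the arms. For LISA, second-generation TDI already meets the requirement, and the entries of Table 2 lie far below the effect of ranging errors. If the round-trip times are in error by at most $E$, each data value changes by at most $E\sup|\dot C|$. The change in $Z_m$ is then at most $6(1+W)E\sup|\dot C|$. For $Z_1$, the factor $6(1+W)$ can be replaced by 10. The same worst-case count gives 8 for $[ab,ba]$ and 16 for $[ab^2a,ba^2b]$.

We have worked with continuous phase data and smooth laser noise. Sampling, on-board filtering (Bayle et al., 2019) and clock noise are not included, and a test on simulated instrument data remains to be done. The identity (24) needs only two loops with a common base point, so it would be natural to apply it next to the Sagnac and other loops of a three-arm mission.

## References

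Baghi, Q., Baker, J. G., Slutsky, J., Thorpe, J. I., 2022. Fully data-driven time-delay interferometry with time-varying delays. arXiv:2209.10851.

Bayle, J.-B., Lilley, M., Petiteau, A., Halloin, H., 2019. Phys. Rev. D 99, 084023.

Cornish, N. J., Hellings, R. W., 2003. Class. Quantum Grav. 20, 4851.

Dhurandhar, S. V., Nayak, K. R., Vinet, J.-Y., 2010. Class. Quantum Grav. 27, 135013; arXiv:1001.4911.

Dhurandhar, S. V., Ni, W.-T., Wang, G., 2013. Adv. Space Res. 51, 198; arXiv:1102.4965.

Dudík, M., Schulman, L. J., 2003. Reconstruction from subsequences. J. Combin. Theory A 103, 337.

Manvel, B., Meyerowitz, A., Schwenk, A., Smith, K., Stockmeyer, P., 1991. Reconstruction of sequences. Discrete Math. 94, 209.

Qian, W.-L., Wang, P.-P., Wu, Z.-Q., Shao, C.-G., Wang, B., Yue, R.-H., 2023. On second-order combinatorial algebraic time-delay interferometry. arXiv:2301.00814.

Shaddock, D. A., Tinto, M., Estabrook, F. B., Armstrong, J. W., 2003. Phys. Rev. D 68, 061303.

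Tinto, M., Armstrong, J. W., 1999. Phys. Rev. D 59, 102003.

Tinto, M., Dhurandhar, S., 2023. Higher-order time-delay interferometry. arXiv:2307.07585.

Vallisneri, M., 2005. Phys. Rev. D 72, 042003.

Vallisneri, M., Bayle, J.-B., Babak, S., Petiteau, A., 2021. Phys. Rev. D 103, 082001; arXiv:2008.12343.

Wang, G., 2025. Time delay interferometry with minimal null frequencies and shortened time span. arXiv:2502.03983.
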